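\documentclass[11pt, a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\maxlin}{\textsf{MAX-2-LIN($k$)}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\viol}{\mathsf{viol}}

\title{An elementary proof of the Li--Sun--Zanetti bound\\ for the Max-2-Lin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \maxlin\ consists of $m$ weighted equations, each of which prescribes the difference modulo $k$ of two out of $n$ variables. Li, Sun and Zanetti proved that, when a $(1-\eps)$-fraction of the weight is satisfiable, a $(1-O(k)\sqrt{\eps})$-fraction can be satisfied in $\Otil(kn^2)$ time. Their proof depends on spectral sparsification and on nearly-linear time Laplacian solvers.

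We give a short, self-contained proof that needs neither. Its tools are independent sampling, the plain power method, breadth-first search and Kruskal's algorithm. The resulting algorithm runs in $\Otil(m+n^2)$ time and loses at most a $(k+8)\sqrt{\eps}$-fraction of the weight.
\end{abstract}

\section{Introduction}

The input to the \maxlin\ problem is a list of $m$ equations
\[
\phi(u)-\phi(v)\equiv c \pmod k
\]
with positive weights, where $u$ and $v$ belong to a set $V$ of $n$ variables. One looks for an assignment $\phi:V\to\mathbb{Z}_k$ that satisfies as much weight as possible. The problem contains \textsf{MAX-CUT}, and its nearly satisfiable instances capture the hardness of Unique Games~\cite{KKMO07}. Extending Trevisan's spectral algorithm for \textsf{MAX-CUT}~\cite{Tre12}, Li, Sun and Zanetti~\cite[Theorem~1.1]{LSZ19} showed how to satisfy a $(1-O(k)\sqrt{\eps})$-fraction of a $(1-\eps)$-satisfiable instance in $\Otil(kn^2)$ time.\footnote{Here $\Otil(\cdot)$ hides powers of $\log(nmk)$. Operations on real numbers, including random draws, have unit cost. ``With high probability'' means with probability $1-n^{-C}$ for any desired constant $C$.}

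Their algorithm recursively rounds an approximate bottom eigenvector of a Hermitian Laplacian, and its running time rests on substantial machinery. The instance is first sparsified by effective resistances~\cite{SS11}. This step uses a matrix Chernoff bound~\cite{Tro12}, the Johnson--Lindenstrauss lemma and a nearly-linear time Laplacian solver~\cite{ST14}. The eigenvectors are then computed by a solver for connection Laplacians~\cite{KLP16}. We show that all of this can be avoided, and prove the following slightly stronger statement from first principles.

\begin{theorem}\label{thm:main}
There is a randomised $\Otil(m+n^2)$-time algorithm that, given a \maxlin\ instance with optimum $1-\eps$, finds with high probability an assignment satisfying at least a
\[
1-(k+8)\sqrt{\eps}
\]
fraction of the total weight. For an absolute constant $c_0>0$, this improves to $1-4\sqrt{\eps}$ whenever $\eps\le c_0/\log^4(nk)$. The algorithm does not need to know $\eps$.
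\end{theorem}

There are at most $kn^2$ distinct equations, so Theorem~\ref{thm:main} contains the result of~\cite{LSZ19}. It also covers the explicit version in~\cite[Theorem~5.2]{LSZ19}, where the coefficient of $\sqrt\eps$ is at least $16-16/k+4/\sin(\pi/k)\ge k+8$.

Our starting point is that an additive error of order $\sqrt{\eps}$ is affordable. We may therefore replace the instance by about $N=n/\sqrt{\eps}$ independently sampled equations, of which an optimal assignment violates about $\eps N$. Since
\[
\eps N\cdot N= n^2,
\]
we have time for one pass over the whole sample \emph{per violated equation}. This is enough for a simple combinatorial algorithm, which repeatedly finds a short unsatisfiable cycle and subdivides its edges. That algorithm works as soon as $\eps$ is below an inverse poly-logarithm. For larger $\eps$ the sample has nearly linear size, and the plain power method needs only poly-logarithmically many steps. Thus eigenvectors are needed only in the range where they are cheap. In that range we use them for local search, which also removes the recursion and the sweep over partial assignments. Finally, for $\eps\le n^{-2}$ the sample is too large to write down, but a random spanning forest already gives a good enough assignment.

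The rounding that we use is not new. It combines Trevisan's random threshold~\cite{Tre12} with randomly rotated sectors~\cite{AEH01,GW04}, and the estimate~\eqref{eq:edge} below is the calculation behind the Cheeger inequalities of~\cite{LSZ19} and of Lange et al.~\cite{LLPP15}. Independent sampling appears in~\cite{Tre12}, and was set aside in~\cite{LSZ19} because of its additive error; our analysis of it is the usual Occam argument~\cite{BEHW87}. Ball growing~\cite{Awe85,LR99} was applied to Unique Games by Trevisan~\cite{Tre08} and by Gupta and Talwar~\cite{GT06}. Closest to our use of it is the work of Alev and Lau~\cite{AL17}, who round a linear program for hitting all unsatisfiable cycles. Subdivision replaces that linear program, and is a form of the multiplicative length updates of Garg and K\"onemann~\cite{GK07}. The random forest is Karger's contraction process~\cite{Kar93}. What we add is the local search formulation, and the observation that these elementary methods together cover every $\eps$ within the time bound.

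\paragraph{Other related work.}
Semidefinite programming gives the smaller loss $O(\sqrt{\eps\log k})$ in polynomial time~\cite{CMM06}, and for fixed $k$ and fixed additive accuracy such relaxations can be solved in nearly-linear time~\cite{AK16,Ste10}. For \textsf{MAX-CUT}, Soma, Ye and Yoshida~\cite{SYY25} obtain a loss of $O(\eps\log n\log(1/\eps))$ using fast maximum flow algorithms. We use none of these results.

\section{Hermitian matrices for \maxlin}

We assume $n,k\ge2$. An equation is written $e=(u,v,c)$ and viewed as an edge between $u$ and $v$; loops and parallel edges are allowed. The weights of the input instance $\I$ are scaled to sum to $1$, and $\cost(\phi)$ is the weight that $\phi$ violates. Hence $\eps=\min_\phi\cost(\phi)$.

We mostly work with an unweighted instance $\J$, that is, a list of $N\ge n$ equations. We write $\viol(\phi)$ for the number of them that $\phi$ violates. Variables that occur in no equation of $\J$ get arbitrary values and are ignored. Let $\omega=\exp(2\pi i/k)$. For a complex vector $x$ indexed by the variables and an equation $e=(u,v,c)$, put $a_e=x_u$ and $b_e=\omega^c x_v$. We define three Hermitian matrices by their quadratic forms:
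\[
x^*Lx=\sum_{e\in\J}|a_e-b_e|^2,\qquad
x^*Dx=\sum_{e\in\J}\left(|a_e|^2+|b_e|^2\right),\qquad
x^*D_\phi x=\sum_{\substack{e\in\J\\ \phi\text{ violates }e}}\left(|a_e|^2+|b_e|^2\right).
\]
Here $L$ is the Hermitian Laplacian of~\cite{LSZ19}, $D$ is the diagonal matrix of degrees, and $D_\phi$ is the diagonal matrix of degrees in the violated equations. Each has $O(N)$ non-zero entries, and
\begin{equation}\label{eq:order}
0\preceq L\preceq 2D,\qquad 0\preceq D_\phi\preceq D,\qquad I\preceq D.
\end{equation}

\section{Local search for \maxlin}\label{sec:local}

This section deals with instances whose optimum is not very close to $1$. Throughout the paper, $\kappa=1+k/8$.

\begin{theorem}\label{thm:local}
Let $0<\delta<1$. There is an algorithm $\textsc{LocalSearch}(\J,\delta)$ that runs in $O(\delta^{-3}N^2\log n)$ time and has the following guarantee. If some assignment violates at most $\delta^2N$ equations of $\J$, then with probability at least $1/2$ the output violates at most $5\kappa\delta N$.
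\end{theorem}

We first describe how a vector $x$ with $\max_u|x_u|=1$ modifies an assignment $\phi$. Choose $t$ and $\eta$ independently and uniformly from $(0,1]$. For $y\in\CCC\setminus\{0\}$ let $\sigma(y)=\lfloor\frac{k}{2\pi}\arg y+\eta\rfloor \bmod k$, and set
\begin{equation}\label{eq:move}
\phi'(u)=\begin{cases}\sigma(x_u)&\text{if }|x_u|^2\ge t,\\ \phi(u)&\text{otherwise.}\end{cases}
\end{equation}
The effect of this move is bounded by a single quadratic form.

\begin{lemma}\label{lem:move}
It holds that $\mathbb{E}[\viol(\phi')]\le\viol(\phi)+x^*Q_\phi x$, where
\[
Q_\phi=\frac{\kappa}{2\delta}L+\kappa\delta D-\frac12D_\phi .
\]
\end{lemma}

\begin{proof}
Call $u$ \emph{reset} if $|x_u|^2\ge t$, and call an equation \emph{touched} if one of its variables is reset. Only touched equations can change status. Fix $e=(u,v,c)$, and name the numbers $a_e,b_e$ as $a,b$ so that $|a|\ge|b|$. Then $e$ is touched with probability $|a|^2\ge(|a|^2+|b|^2)/2$. Hence the expected number of touched equations that $\phi$ violates is at least $\frac12x^*D_\phi x$.

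Both variables of $e$ are reset with probability $|b|^2$. In that case $\phi'$ satisfies $e$ unless $\sigma(a)\ne\sigma(b)$, because $\sigma(\omega^cx_v)\equiv\sigma(x_v)+c$. If $\theta\in[0,\pi]$ is the angle between $a$ and $b$, then $\sigma(a)\neq\sigma(b)$ has probability at most $k\theta/(2\pi)$, independently of $t$. Moreover, $|a-b|\ge2|b|\sin(\theta/2)\ge2|b|\theta/\pi$. Therefore
\begin{align}
\mathbb{P}[e\text{ is touched and }\phi'\text{ violates }e]
&\le |a|^2-|b|^2+\frac k4\,|b|\,|a-b|
\le\kappa\,(|a|+|b|)\,|a-b|\label{eq:edge}\\
&\le\frac{\kappa}{2\delta}|a-b|^2+\kappa\delta\left(|a|^2+|b|^2\right),\notag
\end{align}
where the last step is the AM--GM inequality. Summing over $e$ proves the lemma.
\end{proof}

To find a vector on which $Q_\phi$ is negative, we use the power method with a random start~\cite{KW92}.

\begin{fact}\label{fact:power}
Let $M$ be a positive definite matrix of order $d\le n$ with largest eigenvalue $\lambda$. Let $g$ be a uniformly random unit vector in $\CCC^d$, and let $y=M^pg$ with $p\ge1$. With probability at least $1/2$, it holds that $y^*My/y^*y\ge(2n)^{-1/p}\lambda$.
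\end{fact}

\begin{proof}
Let $f$ be a unit eigenvector for $\lambda$. The event $|f^*g|^2\ge\frac1{2n}$ has probability $(1-\frac1{2n})^{d-1}\ge\frac12$. Put $s_j=g^*M^jg$. By Cauchy--Schwarz the ratios $s_{j+1}/s_j$ are non-decreasing, and $s_0=1$. So on this event
\[
\left(\frac{y^*My}{y^*y}\right)^{2p+1}=\left(\frac{s_{2p+1}}{s_{2p}}\right)^{2p+1}\ge s_{2p+1}\ge\frac{\lambda^{2p+1}}{2n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Start from any assignment $\phi$, and perform $T=\lceil16N/\delta\rceil$ rounds. In each round, let
\[
M=I-\frac{\delta}{2\kappa}D^{-1/2}Q_\phi D^{-1/2},
\]
which is positive definite by~\eqref{eq:order}. Compute $y$ as in Fact~\ref{fact:power} with $p=\lceil9\delta^{-2}\log_2(2n)\rceil$, and scale $D^{-1/2}y$ to a vector $x$ with $\max_u|x_u|=1$. Draw $\phi'$ by~\eqref{eq:move}, and replace $\phi$ by $\phi'$ if this lowers $\viol$. The total time is $O(TpN)$, as claimed.

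Let $\viol(\psi)\le\delta^2N$, and consider a round that starts with $\viol(\phi)>5\kappa\delta N$. The vector $z_u=\omega^{\psi(u)}$ has $z^*Lz\le4\delta^2N$, $z^*Dz=2N$ and $z^*D_\phi z=2\viol(\phi)$. Thus
\[
z^*Q_\phi z\le4\kappa\delta N-\viol(\phi)<-\frac{\kappa\delta}{2}\,z^*Dz,
\]
and the largest eigenvalue of $M$ exceeds $1+\delta^2/4$. Our choice of $p$ gives $(2n)^{1/p}\le1+\delta^2/9$. So with probability at least $1/2$ we have
\[
\frac{y^*My}{y^*y}\ge\frac{1+\delta^2/4}{1+\delta^2/9}\ge1+\frac{\delta^2}8,
\qquad\text{and hence}\qquad
x^*Q_\phi x\le-\frac{\kappa\delta}{4}\,x^*Dx\le-\frac\delta4 .
\]
No round increases $\viol(\phi)$, so by Lemma~\ref{lem:move} this round decreases it by at least $\delta/8$ in expectation.

Let $q$ be the probability that the output violates more than $5\kappa\delta N$ equations. Every round starts above this threshold with probability at least $q$, and the total decrease is at most $N$. Hence $Tq\delta/8\le N$, which gives $q\le1/2$.
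\end{proof}

\section{Combinatorial algorithms for \maxlin}\label{sec:comb}

We now turn to instances that are very nearly satisfiable. Both algorithms of this section use the fact that the equations of a forest can all be satisfied, by propagating values from the roots. The solution is unique up to adding a constant on each tree.

\begin{theorem}\label{thm:sub}
Let $\ell=\log_2(4N)$ and $0<\delta\le1/(3\ell^2)$. There is a deterministic algorithm $\textsc{Subdivide}(\J,\delta)$ that runs in $O(\ell\delta^2N^2+N)$ time and has the following guarantee. If some assignment violates at most $\delta^2N$ equations of $\J$, then the output violates at most $2\delta N$.
\end{theorem}

The proof relies on the standard ball growing argument.

\begin{fact}\label{fact:ball}
A graph with at most $2N$ edges can be partitioned in linear time into clusters, each with a spanning tree of depth at most $\ell/\delta$, so that at most $2\delta N$ edges join different clusters.
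\end{fact}

\begin{proof}
Run breadth-first search from any vertex. Let $B_j$ be the ball of radius $j$, and let $h_j$ be the number of edges inside it. Stop at the first $r\ge0$ for which at most $\delta h_r$ edges leave $B_r$. Make $B_r$ a cluster, delete it, and repeat. Charging the edges that leave each cluster to the edges inside it bounds their total number by $2\delta N$. The search scans only edges that are then deleted, so the time is linear.

For $j<r$ we have $h_{j+1}>(1+\delta)h_j$. If $r\ge1$, this gives $h_1\ge1$ and $(1+\delta)^{r-1}\le2N$. Since $(1+\delta)^{1/\delta}\ge2$, we get $r\le1+(\ell-1)/\delta\le\ell/\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
To \emph{subdivide} an equation $(u,v,c)$ is to replace it by $(u,w,c)$ and $(w,v,0)$, where $w$ is a new variable. Let $T=\lfloor\ell\delta^2N\rfloor$. Starting from $\HH=\J$, perform at most $T+1$ rounds of the following steps.
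\begin{enumerate}
\item Partition $\HH$ by Fact~\ref{fact:ball}, and take an assignment $\phi$ that satisfies the spanning trees.
\item If $\phi$ satisfies every equation inside every cluster, return its restriction to $V$.
\item Otherwise, pick a violated equation inside a cluster. Together with the tree it closes a cycle $C$ of at most $2\ell/\delta+1\le3\ell/\delta$ edges. Subdivide every equation of $C$.
\end{enumerate}
If no round returns, output any assignment. At the start of every round, $\HH$ has at most $N+3\ell T/\delta\le2N$ equations. So Fact~\ref{fact:ball} applies, and each round takes $O(N)$ time.

Every equation $e$ of $\J$ is represented in $\HH$ by a path $P_e$ whose equations sum to $e$. An assignment returned in Step~2 violates at most $2\delta N$ equations of $\HH$, and therefore at most that many of $\J$. It remains to show that Step~3 is reached at most $T$ times.

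Fix $\psi$ with $\viol(\psi)\le\delta^2N$. The inner vertices of each $P_e$ have degree two, so $C$ is a union of whole paths $P_e$, and Step~3 doubles the length of each of them. As $\phi$ violates exactly one equation of $C$, the signed sum of the right-hand sides around $C$ is non-zero modulo $k$, and no assignment satisfies all of $C$. Hence $\psi$ violates some $e$ with $P_e\subseteq C$, for otherwise $\psi$ would extend along the paths to satisfy $C$. A path that is about to be doubled for the $j$-th time has length $2^{j-1}\le2N$, so $j\le\ell$. Thus Step~3 is reached at most $\ell\cdot\viol(\psi)\le\ell\delta^2N$ times.
\end{proof}

For the smallest values of $\eps$ we work directly with the weighted instance.

\begin{lemma}\label{lem:forest}
There is an $\Otil(m+n)$-time algorithm $\textsc{Forest}(\I)$ whose output has cost at most $(2n+1)\eps$ with probability at least $1/2$.
\end{lemma}

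\begin{proof}
Start from the empty forest on $V$. While some equation joins two different trees, add one such equation, chosen with probability proportional to its weight. Output an assignment that satisfies the final forest. By memorylessness, this process is Kruskal's algorithm run on independent exponential keys whose rates are the weights, which gives the running time.

Let $\psi$ be optimal, and let $F$ be the forest at the first moment when the equations between different trees weigh at most $2n\eps$. There are fewer than $n$ steps before this moment, and each picks an equation violated by $\psi$ with probability at most $1/(2n)$. So $\psi$ satisfies $F$ with probability at least $1/2$. In that case the output differs from $\psi$ by a constant on each tree of $F$. It then violates weight at most $\eps$ within these trees, and at most $2n\eps$ between them.
\end{proof}

\section{Sampling and the algorithm for \maxlin}

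For $0<\delta<1$, a \emph{$\delta$-sample} of $\I$ is a list $\J$ of $N=\lceil25n\ln(4k)/\delta\rceil$ equations, drawn independently according to the weights. The next lemma transfers solutions from $\J$ back to $\I$.

\begin{lemma}\label{lem:sample}
Let $\delta\ge1.1\sqrt\eps$. With probability at least $1/8$, some assignment violates at most $\delta^2N$ equations of a $\delta$-sample, and every assignment $\phi$ satisfies
\begin{equation}\label{eq:transfer}
\cost(\phi)\le\frac54\cdot\frac{\viol(\phi)}{N}+\frac\delta4 .
\end{equation}
\end{lemma}

\begin{proof}
By Markov's inequality for an optimal assignment, the first property fails with probability at most $\eps/\delta^2<5/6$. For a fixed $\phi$, the number $\viol(\phi)$ is binomial with mean $\mu=N\cost(\phi)$, and we may assume $\mu>0$. Inequality~\eqref{eq:transfer} fails only if $\viol(\phi)<\mu-s$, where $s=(\mu+\delta N)/5$. By the Chernoff bound, this has probability at most
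\[
\exp\left(-\frac{s^2}{2\mu}\right)\le\exp\left(-\frac{2\delta N}{25}\right)\le(4k)^{-2n}.
\]
A union bound over the $k^n$ assignments gives at most $1/32$, and $1-5/6-1/32>1/8$.
\end{proof}

Algorithm~\ref{alg} tries all scales for $\sqrt\eps$ and keeps the best result.

\begin{algorithm}[ht]
\caption{$\textsc{Solve}(\I)$}\label{alg}
\begin{algorithmic}[1]
\State run $\textsc{Forest}(\I)$;
\For{every $\delta\in\{1.1^{-1},1.1^{-2},\dots\}$ with $\delta\ge1/n$}
\State draw a $\delta$-sample $\J$, and let $N$ be its size;
\If{$\delta\le1/(3\log_2^2(4N))$} run $\textsc{Subdivide}(\J,\delta)$;
\Else{} run $\textsc{LocalSearch}(\J,\delta)$;
\EndIf
\EndFor
\State \Return the assignment of least cost in $\I$ among those found.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the running time. There are $O(\log n)$ values of $\delta$. For each of them $N=\Otil(n/\delta)=\Otil(n^2)$ and $\log N=O(\log(nk))$. Drawing the sample and evaluating the resulting assignment take $\Otil(m+N)$ time. \textsc{Subdivide} takes $\Otil(\delta^2N^2+N)=\Otil(n^2)$ time. \textsc{LocalSearch} is called only when $1/\delta=O(\log^2(nk))$, so it takes $\Otil(\delta^{-3}N^2)=\Otil(n^2)$ time as well.

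Next we bound the cost. If $\eps\ge1/100$, then $(k+8)\sqrt\eps\ge1$ and there is nothing to prove. If $\eps\le n^{-2}$, then Lemma~\ref{lem:forest} gives cost at most $3\sqrt\eps$ with probability at least $1/2$. Otherwise the loop contains a value $\delta$ with $1.1\sqrt\eps\le\delta<1.21\sqrt\eps$. Suppose that its sample has both properties of Lemma~\ref{lem:sample}.
\begin{itemize}
\item If \textsc{Subdivide} is called, then Theorem~\ref{thm:sub} and~\eqref{eq:transfer} give cost at most $\frac52\delta+\frac14\delta\le4\sqrt\eps$. This branch is always taken when $\eps\le c_0/\log^4(nk)$ and $c_0$ is small enough.
\item If \textsc{LocalSearch} is called, then with probability at least $1/2$, Theorem~\ref{thm:local} and~\eqref{eq:transfer} give cost at most $\frac{25}4\kappa\delta+\frac14\delta\le8\kappa\sqrt\eps=(k+8)\sqrt\eps$.
\end{itemize}
Hence one run of Algorithm~\ref{alg} succeeds with probability at least $1/16$, and the best of $O(\log n)$ independent runs succeeds with high probability.
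\end{proof}

\section{Concluding remarks}

The price of dispensing with sparsifiers and solvers is a case distinction on $\eps$, and we have made no effort to reduce the logarithmic factors in the running time. It would be interesting to find one elementary procedure that handles all $\eps$, and to bring the running time down to $\Otil(m+n)$. Apart from logarithms, the parameter $k$ enters our analysis only through the rounding estimate~\eqref{eq:edge}. This suggests asking whether a different local move achieves the loss $O(\sqrt{\eps\log k})$ of~\cite{CMM06} within the time bound of Theorem~\ref{thm:main}.

\end{document}
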